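\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Gorenstein Toric Del Pezzo Varieties]{A short proof of the
classification of Gorenstein Toric Del Pezzo Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Batyrev and Juny proved that every Gorenstein toric Del Pezzo variety is an
iterated cone over one of $37$ varieties. Equivalently, exactly $37$
Gorenstein polytopes of degree $2$ are not lattice pyramids. We give an
elementary proof. A single rounding argument, valid in all dimensions, shows
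that a Gorenstein polytope of degree $2$ is either a Cayley polytope of plane
polytopes or an iterated pyramid over the doubled basic tetrahedron. The
remaining enumeration takes place in the plane and is carried out in full.
The only classification that we quote is that of the $16$ reflexive polygons.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a complex projective Gorenstein variety of dimension $n\geq 2$.
One says that $X$ is a {\sl Del Pezzo variety} if $-K_X=(n-1)L$ with $L$ ample
and Cartier. The study of these varieties in higher dimension goes back to
Iskovskih and Fujita. When $X$ is toric, $L$ is given by a lattice polytope
$P$ such that $(n-1)P$ is reflexive, i.e., by a {\sl Gorenstein polytope of
degree $2$}. Passing to the cone over $X$ replaces $P$ by the lattice pyramid
$\Pi(P)$.

Batyrev and Juny \cite{BJ10} classified these polytopes and obtained the
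following numbers of isomorphism classes:
\begin{center}
\medskip
\begin{tabular}{l|c|c|c|c|c}
Dimension & $2$ & $3$ & $4$ & $5$ & $\geq 6$\\ \hline
All polytopes & $16$ & $31$ & $36$ & $37$ & $37$\\
Non-pyramids & $16$ & $15$ & $5$ & $1$ & $0$
\end{tabular}
\medskip
\end{center}
The aim of this paper is a short proof of their result
(Theorem~\ref{main}).

The original proof first finds the polytopes of normalized volume at most $4$
from the binomial relations in their Gorenstein algebras. It then shows that
all minimal polytopes are among these. This step is a case analysis which uses
Stanley's monotonicity theorem, the classification of lattice polytopes of
degree $1$, and an identity coming from the Euler number of a $K3$ surface.
Duality gives the maximal polytopes. By inspecting them, Batyrev and Juny see
that all non-pyramids but one are Cayley polytopes of Minkowski summands of a
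reflexive polygon. They point out that the list can then be extracted from the
tables of Emiris and Tsigaridas \cite{ET06}.

Several structure theorems are known for $n$-dimensional Gorenstein polytopes
of arbitrary degree $d$. Haase, Nill and Payne \cite[Th.~3.1]{HNP09} write
them as Cayley polytopes of polytopes of dimension at most $2d-1$. For $d=2$
this stops one dimension short of the plane. Building on it, Nill \cite{Nil22}
showed that they are pyramids if $n\geq 3d$, and Knupfer and Nill \cite{KN26}
described them by free joins and nef-partitions if $n\geq 2d$. For $d=2$ these
theorems leave out dimension $3$, which contains $15$ of the $21$ non-pyramids
that are not polygons.

Our proof obtains the Cayley structure first, directly from the definition.
We write the constant function $1$ as a nonnegative combination of $n+1$ facet
equations and round the coefficients down. This idea is due to Haase, Nill and
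Payne. What we add is the analysis of the case of equality in their estimate:
all nonzero fractional parts are then $1/2$, and either the remainder splits
once more, or $P$ is one explicit simplex. This replaces all the tools of
\cite{BJ10} named above. The rest follows the route through Minkowski
decompositions indicated in \cite{BJ10}, but we derive the decompositions
ourselves and decide which of them give isomorphic polytopes. Apart from
elementary convexity, the proof of Theorem~\ref{main} quotes only the
classical fact, also quoted in \cite{BJ10}, that there are $16$ reflexive
polygons.

\medskip

Section~\ref{basics} contains the definitions and the properties of Cayley
polytopes that we need. In Section~\ref{structure} we give the rounding
argument. In Section~\ref{polygons} we decompose the reflexive polygons, and in
Section~\ref{classification} we deduce the classification of the polytopes and
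of the varieties.

\section{Gorenstein polytopes and Cayley polytopes}\label{basics}

Let $M\cong\Z^n$ be a lattice and $P\subset M_\R$ an $n$-dimensional lattice
polytope. Isomorphisms of polytopes are given by affine isomorphisms of
lattices. An affine function on $M_\R$ is {\sl integral} if it maps $M$ to
$\Z$. We denote by $H(P)$ the set of nonzero integral affine functions which
are nonnegative on $P$. For each facet of $P$, the primitive element of $H(P)$
vanishing on it is called a {\sl facet function}.

\begin{dfn}
The polytope $P$ is {\sl Gorenstein of index $r\in\Z_{>0}$} if there is a
point $m\in M$ such that $r\,u(m/r)=1$ for all facet functions $u$. In other
words, $m$ lies inside $rP$ at lattice distance $1$ from all facets. The
{\sl degree} of $P$ is then $n+1-r$. If $r=1$, then $P$ is called
{\sl reflexive}.
\end{dfn}

\begin{dfn}
The {\sl pyramid} over a lattice polytope $Q$ is
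$\Pi(Q)=\conv(Q\times\{0\},(0,1))$. We write $\Pi^k(Q)$, $k\geq0$, for the
iterated pyramids. A vertex of $P$ is an {\sl apex} if some integral affine
function equals $1$ at this vertex and $0$ at all other vertices. Such a
function is a facet function, and $P$ is a pyramid if and only if it has an
apex.
\end{dfn}

\begin{rem}\label{base}
If $Q$ is not a pyramid, then the apexes of $\Pi^k(Q)$ are exactly the $k$ new
vertices. So $\Pi^k(Q)$ determines $Q$.
\end{rem}

\begin{rem}\label{exception}
Let $S_n=\conv(0,e_1,\dots,e_n)$. For $n\geq3$ the simplex
\[ \Pi^{n-3}(2S_3)=\conv(0,2e_1,2e_2,2e_3,e_4,\dots,e_n) \]
has the facet functions $x_1,\dots,x_n$ and
$2-x_1-x_2-x_3-2(x_4+\dots+x_n)$. It is therefore Gorenstein of index $n-1$,
with $m=(1,\dots,1)$. The tetrahedron $2S_3$ is not a pyramid, since an
integral affine function has the same parity at all its vertices.
\end{rem}

\begin{dfn}
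The {\sl Cayley polytope} $\Delta_1*\dots*\Delta_r$ of lattice polytopes
$\Delta_1,\dots,\Delta_r\subset\R^2$ is the convex hull of the {\sl layers}
$\Delta_i\times\{e_i\}$ in
\[ \{(x,t)\in\R^2\times\R^r : t_1+\dots+t_r=1\}. \]
\end{dfn}

Its isomorphism class does not change if we permute the $\Delta_i$, translate
them separately by lattice vectors, or apply one element of $GL_2(\Z)$ to all
of them. Adding a point to the list of the $\Delta_i$ gives the pyramid.
Projection to the coordinates $t$ shows that
\begin{equation}\label{dim}
\dim(\Delta_1*\dots*\Delta_r)=\dim(\Delta_1+\dots+\Delta_r)+r-1 .
\end{equation}

The next two statements are essentially known, see
\cite[Prop.~2.3, Th.~2.6]{BN08} and \cite[Prop.~3.1]{Nil22}. We include the
proofs.

\begin{lem}\label{unity}
Let $r=n-1$. If $1=f_1+\dots+f_r$ with $f_i\in H(P)$, then $P$ is isomorphic
to a Cayley polytope of $r$ lattice polytopes in $\R^2$.
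\end{lem}

\begin{proof}
The map $(f_1,\dots,f_r)$ sends each vertex of $P$ to some $e_i$, and each
$e_i$ occurs because $f_i\neq0$. So it maps $M$ onto the affine lattice
$\{t\in\Z^r:\sum t_i=1\}$ of rank $n-2$. A splitting of this surjection
supplies the two coordinates $x$.
\end{proof}

\begin{prop}\label{cayley}
Let $P=\Delta_1*\dots*\Delta_r$, where
$\Delta=\Delta_1+\dots+\Delta_r\subset\R^2$ is $2$-dimensional.
\begin{enumerate}
\item The facet functions of $P$ are the $t_i$ for which
$\sum_{j\neq i}\Delta_j$ is $2$-dimensional, and the functions
\[ u_y=\langle x,y\rangle-\sum_{i=1}^r t_i\min_{\Delta_i}y, \]
where $y$ is the primitive inner normal of an edge of $\Delta$.
\item $P$ is Gorenstein of degree $2$ if and only if $\Delta$ is reflexive.
\item If $\Delta$ is reflexive, then $P$ is a pyramid if and only if some
$\Delta_i$ is a point.
\end{enumerate}
\end{prop}

\begin{proof}
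(1) A facet which misses the $i$-th layer must be the face $t_i=0$, and
\eqref{dim} tells when this face is a facet. A face which meets all layers is
cut out by $u_y$ for some linear form $y$. It is the Cayley polytope of the
faces of the $\Delta_i$ on which $y$ is minimal. Their sum is the face of
$\Delta$ on which $y$ is minimal. By \eqref{dim}, we get a facet exactly when
this sum is an edge.

(2) Since $\dim P=r+1$, degree $2$ means index $r$. At an interior lattice
point $m$ of $rP$ the $t_i$ are positive integers with sum $r$, so
$m=(q,1,\dots,1)$ with $q\in\Z^2$. For any $m$ of this form we have
$r\,t_i(m/r)=1$ and $r\,u_y(m/r)=\langle q,y\rangle-\min_\Delta y$. Now apply
(1).

(3) The function $t_i$ defines an apex if and only if $\Delta_i$ is a point.
A function $u_y$ never does, because its maxima on the $r$ layers add up to
$\max_\Delta y-\min_\Delta y\geq2$.
\end{proof}

\section{Gorenstein polytopes of degree $2$}\label{structure}

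\begin{theo}\label{round}
Let $P$ be an $n$-dimensional Gorenstein polytope of degree $2$ and let
$r=n-1$. Then either $P\cong\Delta_1*\dots*\Delta_r$, where
$\Delta_1+\dots+\Delta_r\subset\R^2$ is a reflexive polygon, or $n\geq3$ and
$P\cong\Pi^{n-3}(2S_3)$.
\end{theo}

\begin{proof}
By \ref{unity}, \eqref{dim} and \ref{cayley}(2), we may assume that
\begin{equation}\label{no}
1\text{ is not a sum of $r$ elements of }H(P). \tag{$*$}
\end{equation}
Define the {\sl weight} of an affine function by $|f|=r f(m/r)$. It is linear
in $f$ and is an integer for integral $f$. Facet functions have weight $1$,
and $|1|=r$. Since $m/r$ is an interior point of $P$, all elements of $H(P)$
have positive weight.

\smallskip
{\sc Step 1}: {\sl Rounding.}
The facet functions generate the $(n+1)$-dimensional cone of affine functions
that are nonnegative on $P$. By Carath\'eodory's theorem, there are linearly
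independent facet functions $u_0,\dots,u_n$ such that
\[ 1=c_0u_0+\dots+c_nu_n,\qquad c_i\geq0. \]
Writing $\{c\}=c-\lfloor c\rfloor$, we put
\[ w=\sum_i\{c_i\}u_i=1-\sum_i\lfloor c_i\rfloor u_i,\qquad
   g=\sum_i(1-\{c_i\})u_i=\sum_iu_i-w. \]
Both functions are integral. We have $w\in H(P)\cup\{0\}$, and $1-w$ is a sum
of $r-|w|$ facet functions. So \eqref{no} gives $|w|\geq2$.

The $u_i$ have no common zero, hence $g>0$ on $P$. Therefore $g-1$ is
nonnegative at the vertices of $P$, and so on all of $P$. But
\[ |g-1|=(n+1)-|w|-r=2-|w|\leq0. \]
It follows that $g=1$ and $|w|=2$. Comparing coefficients in $g=1$, we get
$c_i=1-\{c_i\}$, i.e., $c_i\in\{\frac12,1\}$. As $|w|=2$, the value $\frac12$
occurs exactly four times. Thus $n\geq3$ and, after renumbering,
\begin{equation}\label{half}
2w=u_0+u_1+u_2+u_3,\qquad 1=w+u_4+\dots+u_n .
\end{equation}
The last sum has $r-1$ terms. By \eqref{no}, the function $w$ is
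{\sl irreducible}: it is not a sum of two elements of $H(P)$.

\smallskip
{\sc Step 2}: {\sl The vertices.}
Let $i\leq3$. The function $w-u_i$ has weight $1$, so it is nonzero. It is not
in $H(P)$, because $w$ is irreducible. Hence $u_i(v_i)>w(v_i)$ for some vertex
$v_i$ of $P$. These values are integers, and \eqref{half} gives
$0\leq u_i\leq 2w\leq2$ on $P$. So $w(v_i)=1$ and $u_i(v_i)=2$. For $i\geq4$ we
choose any vertex $v_i$ with $u_i(v_i)>0$, and \eqref{half} gives
$u_i(v_i)=1$. In both cases \eqref{half} forces $u_j(v_i)=0$ for all
$j\neq i$. Therefore
\[ \tfrac12u_0,\ \tfrac12u_1,\ \tfrac12u_2,\ \tfrac12u_3,\ u_4,\ \dots,\ u_n \]
are the barycentric coordinates of a simplex with vertices $v_0,\dots,v_n$.
They are nonnegative on $P$, so $P$ equals this simplex.

\smallskip
{\sc Step 3}: {\sl The lattice.}
Let $f$ be an integral affine function. By Step 2,
\[ f=\tfrac12\sum_{i\leq3}f(v_i)u_i+\sum_{i\geq4}f(v_i)u_i . \]
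Subtracting an integer combination of the $u_i$, we are left with an integral
function $w'=\frac12\sum_{i\in J}u_i$, where $J\subseteq\{0,1,2,3\}$. Both $w'$
and $w-w'$ are nonnegative on $P$, so $w'=0$ or $w'=w$ by irreducibility. Thus
$w,u_0,\dots,u_n$ generate the group of integral affine functions. By
\eqref{half}, so do $1,u_1,\dots,u_n$. Hence $(u_1,\dots,u_n)\colon M\to\Z^n$
is an affine isomorphism. It sends $v_0,\dots,v_n$ to
$0,2e_1,2e_2,2e_3,e_4,\dots,e_n$.
\end{proof}

\section{Minkowski decompositions of reflexive polygons}\label{polygons}

We abbreviate $(a,b)\in\Z^2$ to $ab$ and write $\bar a$ for $-a$. We need four
segments and four triangles:
\begin{gather*}
A=[00,10],\qquad B=[00,01],\qquad C=[00,11],\qquad D=[10,01],\\
T=\conv(00,10,01),\qquad U=\conv(00,10,11),\\
V=\conv(00,20,11),\qquad W=\conv(00,20,01).
\end{gather*}

Walk counterclockwise around a lattice polygon from one lattice point to the
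next; on a segment, walk forth and back. The {\sl steps} form a multiset of
primitive vectors with sum zero. Conversely, ordering such a multiset by angle
produces a polygon or a segment, unique up to translation. In a Minkowski sum,
the faces with a given inner normal add. So decompositions into lattice
summands of positive dimension, taken up to order and translation, correspond
to partitions of the steps into nonempty parts with sum zero. This standard
description is also the basis of \cite{GL01,ET06}.

\begin{theo}[see {\cite{PR00}, \cite[Th.~8.3.7]{CLS11}}]\label{sixteen}
There are exactly $16$ isomorphism classes of reflexive polygons.
\end{theo}

Representatives are given in Table~\ref{t1}. Indeed, each polygon there is
reflexive with respect to the point $11$. The number in its name counts its
boundary lattice points. This number and the number of vertices distinguish
the rows, except for the pairs $4a,4b$ and $8a,8b$, in which only the first
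member is a parallelogram. The columns $\rightarrow$ and $\leftarrow$ count the
steps $10$ and $\bar10$.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
$\begin{array}{c|l|l|l|c|c|l}
 &\text{Vertices}&\text{Steps up}&\text{Steps down}&\rightarrow&\leftarrow
 &\text{Decompositions}\\ \hline
3 &00,21,12         &21,\ \bar11    &\bar1\bar2          &0&0&\text{none}\\
4b&00,10,21,12      &11,\ \bar11    &\bar1\bar2          &1&0&\text{none}\\
4c&00,20,12         &\bar12         &\bar1\bar2          &2&0&\text{none}\\
5b&00,20,21,12      &01,\ \bar11    &\bar1\bar2          &2&0&\text{none}\\
6d&00,30,02         &\bar32         &0\bar1,\ 0\bar1     &3&0&\text{none}\\ \hline
4a&10,21,12,01      &11,\ \bar11    &\bar1\bar1,\ 1\bar1 &0&0&C+D\\
5a&00,10,21,12,01   &11,\ \bar11    &\bar1\bar1,\ 0\bar1 &1&0&C+T\\
6a&00,10,21,22,12,01&11,\ 01        &\bar1\bar1,\ 0\bar1 &1&1&A+B+C,\ \ U+(-U)\\
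6b&00,20,21,12,01   &01,\ \bar11    &\bar1\bar1,\ 0\bar1 &2&0&B+V,\ \ T+U\\
6c&00,20,21,02      &01,\ \bar21    &0\bar1,\ 0\bar1     &2&0&B+W\\
7a&00,20,21,12,02   &01,\ \bar11    &0\bar1,\ 0\bar1     &2&1&A+B+T\\
7b&00,30,21,02      &\bar11,\ \bar21&0\bar1,\ 0\bar1     &3&0&T+W\\
8a&00,20,22,02      &01,\ 01        &0\bar1,\ 0\bar1     &2&2&A+A+B+B\\
8b&00,30,12,02      &\bar11,\ \bar11&0\bar1,\ 0\bar1     &3&1&A+T+T\\
8c&00,40,02         &\bar21,\ \bar21&0\bar1,\ 0\bar1     &4&0&W+W\\ \hline
9 &00,30,03&\bar11,\ \bar11,\ \bar11&0\bar1,\ 0\bar1,\ 0\bar1&3&0&T+T+T
\end{array}$
\medskip
\caption{The reflexive polygons and their steps}\label{t1}
\end{table}

\begin{lem}\label{minkowski}
The decompositions of a polygon in Table~\ref{t1} into two or more lattice
summands of positive dimension are exactly those obtained by grouping the
terms of a sum in its row.
\end{lem}

\begin{proof}
Each listed sum has the steps shown in its row. It remains to see that every
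decomposition into two or more indecomposable summands is listed. In the last
row, a part with sum zero contains the three different steps equally often,
which gives the claim.

All other polygons have height $2$, and the heights of the summands add up.
The only indecomposable summand of height $0$ is $A$, and no other
indecomposable summand has both steps $10$ and $\bar10$. In the first five rows
a single step has height $2$. So any further summand would be $A$, but the step
$\bar10$ is missing.

Consider the ten middle rows. An indecomposable summand of height $2$ would
consist of all steps that remain after removing as many pairs $\{10,\bar10\}$
as possible. The first sum in the row shows that this remainder is
decomposable. Hence there are two summands of height $1$, and the others equal
$A$. A summand of height $1$ has one step up and one step down, and these
determine its horizontal steps. So the decomposition is determined by a
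matching of the two steps up with the two steps down. From $6c$ to $8c$ the
steps down are equal, and there is only one matching. For $6a$ and $6b$ both
matchings are listed. For $4a$ and $5a$ the unlisted matching pairs $11$ with
$1\bar1$ or $0\bar1$, and this requires the missing step $\bar10$.
\end{proof}

\section{The classification}\label{classification}

Different decompositions may have isomorphic Cayley polytopes. One exchange of
coordinates accounts for all the cases that we need.

\begin{lem}\label{swap}
There are isomorphisms
\begin{align*}
T*U&\cong(A+B)*C, & W*T&\cong(A+T)*B,\\
W*W&\cong(2A+B)*B, & T*T*A&\cong(A+B)*B*A.
\end{align*}
\end{lem}

\begin{proof}
For lattice intervals or points $I_1,I_2\subset\R$, put
$(I_1|I_2)=\conv(I_1\times\{0\},I_2\times\{1\})$. Use $x_1,x_2,t_2,\dots,t_r$ as
lattice coordinates on a Cayley polytope. Exchanging $x_2$ and $t_2$ gives
\[ (I_1|I_2)*(I_3|I_4)\cong(I_1|I_3)*(I_2|I_4). \]
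The same holds with a third layer $A$ on both sides, since this layer lies in
$x_2=t_2=0$. With $I=[0,1]$, it remains to substitute
\begin{gather*}
T=(I|0),\quad U=(I|1),\quad W=(2I|0),\quad B=(0|0),\quad C=(0|1),\\
A+B=(I|I),\quad A+T=(2I|I),\quad 2A+B=(2I|2I). \qedhere
\end{gather*}
\end{proof}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.15}
$\begin{array}{c|c|l|l|c|c|c}
n& &\text{Polytope}&\text{Polygon}&\text{Lattice points}&\text{Vertices}
 &\text{Facets}\\ \hline
3&P_1   &C*D                    &4a     &4 &4&4\\
 &P_2   &C*T                    &5a     &5 &5&6\\
 &P_3   &2A*2B                  &8a     &6 &4&4\\
 &P_4   &B*W                    &6c     &6 &5&5\\
 &P_5   &B*V                    &6b     &6 &5&6\\
 &P_6   &(A+B)*C\cong T*U       &6a,\ 6b&6 &6&7\\
 &P_7   &U*(-U)                 &6a     &6 &6&8\\
 &P_8   &(A+B)*T                &7a     &7 &7&7\\
 &P_9   &(A+T)*B\cong W*T       &7a,\ 7b&7 &6&6\\
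 &P_{10}&(2A+B)*B\cong W*W      &8a,\ 8c&8 &6&5\\
 &P_{11}&(A+T)*T                &8b     &8 &7&6\\
 &P_{12}&(A+B)*(A+B)            &8a     &8 &8&6\\
 &P_{13}&A*2T                   &8b     &8 &5&5\\
 &P_{14}&T*2T                   &9      &9 &6&5\\
 &P_{15}&2S_3                   &\text{none}&10&4&4\\ \hline
4&Q_1   &A*B*C                  &6a     &6 &6&9\\
 &Q_2   &A*B*T                  &7a     &7 &7&8\\
 &Q_3   &2A*B*B                 &8a     &7 &6&6\\
 &Q_4   &T*T*T                  &9      &9 &9&6\\
 &Q_5   &(A+B)*B*A\cong T*T*A   &8a,\ 8b&8 &8&7\\ \hline
5&R_1   &A*A*B*B                &8a     &8 &8&8
\end{array}$
\medskip
\caption{The non-pyramids of dimension $n\geq3$, named as in \cite{BJ10}}
\label{t2}
\end{table}

\begin{theo}[Batyrev--Juny]\label{main}
Up to isomorphism, exactly $37$ Gorenstein polytopes of degree $2$ are not
pyramids: the $16$ polygons of Table~\ref{t1} and the polytopes
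$P_1,\dots,P_{15}$, $Q_1,\dots,Q_5$, $R_1$ of Table~\ref{t2}. The Gorenstein
polytopes of degree $2$ are precisely the polytopes $\Pi^k(Q)$, where $k\geq0$
and $Q$ is one of these $37$, and the pair $(k,Q)$ is unique.
\end{theo}

\begin{proof}
By \ref{round}, \ref{cayley}(2) and \ref{exception}, the Gorenstein polytopes
of degree $2$ are precisely the simplices $\Pi^k(2S_3)$ and the Cayley
polytopes of Minkowski decompositions of reflexive polygons. Summands which are
points only form pyramids. So we obtain precisely the polytopes $\Pi^k(Q)$,
where $Q$ is $2S_3$ or comes from a decomposition into summands of positive
dimension. These $Q$ are not pyramids by \ref{exception} and \ref{cayley}(3),
and uniqueness follows from \ref{base}. It remains to list them.

Decompositions with one summand give the $16$ polygons. The others are the
groupings in \ref{minkowski}, which we may take up to symmetry. The map
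$(x_1,x_2)\mapsto(x_1-x_2,x_1)$ permutes $A,B,C$ cyclically up to translation,
and $(x_1,x_2)\mapsto(x_2,x_1)$ exchanges $A$ and $B$ and fixes $T$. Each of
the eight sums with two terms in Table~\ref{t1} has one grouping. For the five
longer sums we separate the groups by bars and omit the plus signs:
\[
\begin{array}{ll}
6a: & AB|C,\quad A|B|C;\\
7a: & AB|T,\quad AT|B,\quad A|B|T;\\
8a: & AA|BB,\quad AB|AB,\quad AAB|B,\quad AA|B|B,\quad AB|B|A,\quad A|A|B|B;\\
8b: & AT|T,\quad A|TT,\quad T|T|A;\\
9:  & T|TT,\quad T|T|T.
\end{array}
\]
These $8+16=24$ groupings are the Cayley polytopes in Table~\ref{t2}. The four
isomorphisms of \ref{swap} leave $20$ polytopes, and $2S_3$ makes $21$.

The lattice points and the vertices of a Cayley polytope are those of its
layers. By \ref{cayley}(1), it has one facet for each edge of the polygon and
one for each $i$ with $\dim\sum_{j\neq i}\Delta_j=2$. This gives the last three
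columns of Table~\ref{t2}. No two rows of the same dimension agree in all three
columns, so the $21$ polytopes are pairwise non-isomorphic.
\end{proof}

\begin{coro}
Up to biregular isomorphism, exactly $37$ Gorenstein toric Del Pezzo varieties
are not cones over Gorenstein toric Del Pezzo varieties of smaller dimension.
The number of all $n$-dimensional Gorenstein toric Del Pezzo varieties is
$16$, $31$, $36$ for $n=2,3,4$, and $37$ for $n\geq5$.
\end{coro}

\begin{proof}
This is the usual translation of \ref{main}. The varieties in question are the
toric varieties $X_P$ of Gorenstein polytopes $P$ of degree $2$ (see
\cite[\S8.3]{CLS11}), and the cone over $X_P$ is $X_{\Pi(P)}$. The variety
$X=X_P$ determines $L$, because its Picard group is torsion free. It also
determines the acting torus up to conjugacy, because this is a maximal torus of
the linear algebraic group $\mathrm{Aut}(X,L)$. Hence $X$ determines $P$ up to
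isomorphism.
\end{proof}

\end{document}
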